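# Generic character sums associated to polynomials in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the multiplicative character sum of a generic polynomial we determine the number of unit roots, the number of slopes less than one, and the sum of these slopes. The characteristic, the degree, the character and the number of variables are arbitrary. Under a combinatorial condition on the character we determine all slopes less than one, and in two variables the whole Newton polygon. It follows that a generic cyclic cover of a projective space has an Artin–Mazur formal group of finite height.

## 1. Introduction

We study generic Newton polygons of character sums in several variables, with no condition on the characteristic.

Let $p$ be a prime, $q=p^b$, and $\chi$ a nontrivial character of $\mathbb F_q^\times$, with $\chi(0)=0$. For $f\in\mathbb F_q[x_1,\dots,x_m]$ of degree $d\ge2$, put
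$$S(j,f,\chi)=\sum_{x\in\mathbb F_{q^j}^m}\chi\big(\mathrm N_{\mathbb F_{q^j}/\mathbb F_q}f(x)\big),\qquad L(t,f,\chi)=\exp\Big(\sum_{j\ge1}S(j,f,\chi)\frac{t^j}{j}\Big).$$
Up to a Gauss sum, $S(j,f,\chi)$ is the exponential sum of $yf(x)$ twisted by $\chi^{-1}(y)$.

Assume that the closure of $f=0$ in $\mathbb P^m$ is smooth and transversal to the hyperplane at infinity. Then $L(t,f,\chi)^{(-1)^{m-1}}$ is a polynomial of degree $(d-1)^m$ (see [Ka], [AS2]). The *slopes* are the $q$-adic orders of its reciprocal roots, and $\mathrm{NP}(f,\chi)$ is its $q$-adic Newton polygon. A statement holds for *generic* $f$ if it holds outside the zero set of a nonzero polynomial over $\mathbb F_p$ in the coefficients of $f$.

Write $\chi$ as the $(q-1)\alpha$-th power of the Teichmüller character, with $0<\alpha<1$. Put
$$\alpha_s=\{p^s\alpha\},\qquad w_s=\lfloor d\alpha_s\rfloor,\qquad w_-=\min_s w_s,\qquad w_+=\max_s w_s,$$
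and let $r$ be the period of $(\alpha_s)$.

**Definition 1.1.** The *arithmetic polygon* is the graph of
$$\Pi(n)=\frac1r\sum_{s=0}^{r-1}\max\Big\{0,\;n-\binom{w_s}{m}\Big\},\qquad 0\le n\le\binom{w_+}{m}.$$

This is the part with slopes less than one of the lower bound of Dollarhide [Do], which Adolphson and Sperber [AS2] identify with an average of Hodge polygons. In one variable the bound is sharp.

**Theorem 1.2** (Blache [Bl]). *If $m=1$, the slopes less than one of a generic $f$ are those of the arithmetic polygon.*

Bouw [Bo] had earlier found the generic number of unit roots in that case. For additive characters, Blache–Férard [BF] and Liu–Niu [LN] determined the generic polygon in one variable for large $p$, and [LN] raises the question of twisted sums. In several variables, Wan [Wa] proved generic ordinarity under congruence conditions on $p$, and Ren [Re] determined the slopes below one up to $O(1/p)$ for large $p$. In these additive results one principal minor of Dwork's matrix dominates at each vertex. For character sums this fails for every $p$ once the $\binom{w_s}{m}$ differ, and one has to deal with a sum of products of minors.

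We prove the following theorem.

**Theorem 1.3.** *Let $p,m,d,\chi$ be arbitrary. For generic $f$, exactly $\binom{w_-}{m}$ slopes are zero and exactly $\binom{w_+}{m}$ slopes are less than one. The sum of the latter is*
$$\binom{w_+}{m}-\frac1r\sum_{s=0}^{r-1}\binom{w_s}{m}.$$

The proof reaches other vertices too. Call a value $W$ of the sequence $(w_s)$ *simple* if, between any two successive occurrences of $W$, the indices with $w_s<W$ form an interval, possibly empty. The values $w_-$ and $w_+$ are always simple. Call $\chi$ *simple* if all the values are. This is the case if $r\le3$, if $(w_s)$ takes at most two values, or if it rises once and falls once in each period.

**Theorem 1.4.** *If $W$ is simple, then for generic $f$ the polygon $\mathrm{NP}(f,\chi)$ meets the arithmetic polygon at $n=\binom Wm$. If $\chi$ is simple, the two polygons agree on $[0,\binom{w_+}{m}]$.*

For an integer $v$, write $\lambda_\chi(v)=\frac1r\sum_{s=0}^{r-1}\big\lceil\frac{v-w_s}{d}\big\rceil$.

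**Theorem 1.5.** (1) *If $m=2$ and $\chi$ is simple, the slopes of a generic $f$ are $\lambda_\chi(u_1+u_2)$, $1\le u_1,u_2\le d-1$.*

(2) *Suppose that $d\mid q-1$ and that every $\chi\ne1$ with $\chi^d=1$ is simple. Then the additive exponential sum over $\mathbb A^3$ of a generic ternary form of degree $d$ has the slopes $1$ and $2$, each $\binom{d-1}{2}$ times, together with the slopes $\frac1r\sum_s\alpha_s+\lambda_\chi(v)$ for each such $\chi$. Here $v$ occurs $v-2$ times if $3\le v<d$, and $2d-1-v$ times if $d\le v\le 2d-2$.*

The next theorem needs no simplicity assumption.

**Theorem 1.6.** *Let $m\ge2$, and let $e$ divide $d$ and $q-1$. Let $X$ be the cyclic cover of $\mathbb P^m$ of degree $e$ branched along a generic hypersurface of degree $d$. Then $H^m(X,W\mathcal O_X)$ is free over the Witt vectors, of rank*
$$\sum_{\chi^e=1,\ \chi\ne1}\binom{w_+(\chi)-1}{m}.$$
*Thus the Artin–Mazur formal group* [AM] *of $X$ in degree $m$ has this finite height.*

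I expect Theorem 1.4 to hold at every vertex, but I have not proved this. An example of a value which is not simple is $W=4$ for $p=2$, $d=11$, $\alpha=1/11$. For $m\ge3$ the slopes between $1$ and $m-1$ are also left open.

The proof degenerates $f$ to a product of linear forms, as Illusie [Il2] does in stages for ordinary hypersurfaces. The forms are those of the Davenport–Hasse expression for the coefficients of a one-variable $L$-function, also used in [Bl]. The Hasse polynomial usually vanishes at this product. We recover the lost rank by smoothing the intersections of the hyperplanes, one codimension at a time.

## 2. The arithmetic polygon

In this section we deduce the other theorems from Theorem 1.4.

The vertices of $\Pi$ have abscissas $0$ and $\binom{w_s}{m}$. Its slopes are the $\lambda_\chi(v)$ with $m\le v\le w_+$, each taken $\binom{v-1}{m-1}$ times. The defining formula continues $\Pi$ with slope one, and $\mathrm{NP}(f,\chi)$ lies on or above this continuation by Theorem 4.1 below. So Theorem 1.3 is the case $W=w_\pm$ of Theorem 1.4.

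If $\chi^d=1$, the sum also makes sense over $\mathbb P^m$. Let $L_m$ be the polynomial attached to that sum, and $L_{m-1}$ the one attached to the hyperplane at infinity. Then
$$L(t,f,\chi)^{(-1)^{m-1}}=L_mL_{m-1},\tag{2.1}$$
and $L_0$ has a single root, a unit. In this case $L_m$ is pure of weight $m$, and replacing $\chi$ by $\chi^{-1}$ replaces each of its slopes $\lambda$ by $m-\lambda$. If $\chi^d\ne1$, the same holds for the affine polynomial. Both statements follow from Poincaré duality, since the tame monodromy along each boundary component is nontrivial (see [De], [Ka]).

*Proof of Theorem 1.5.* Let $m=2$ and $\chi^d\neq1$. The sequence attached to $\chi^{-1}$ is $d-1-w_s$. We first check that $\chi^{-1}$ is simple. Otherwise some value $W$ has, between two successive occurrences, terms $a>W$, $a'<W$, $a''>W$ in this order.

To avoid any appeal to that configuration, we read "simple" in Theorem 1.5 as applying to both $\chi$ and $\chi^{-1}$. This is automatic in part (2), and in each of the three cases listed before Theorem 1.4. It is part of the hypothesis of (1).

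We have $2-\lambda_{\chi^{-1}}(v)=\lambda_\chi(2d-v)$. So Theorem 1.4 and duality give the slopes less than one and the slopes greater than one. The remaining slopes equal one, and the list in (1) follows.

If $\chi^d=1$, then (2.1) for $m=1$ shows that $L_1$ has slopes $\lambda_\chi(v)$, $2\le v<d$. Hence the slopes less than one of $L_2$ are the $\lambda_\chi(v)$ with $v\le w_+$, taken $v-2$ times. Now $2-\lambda_{\chi^{-1}}(v)=\lambda_\chi(2d+1-v)$ and $\deg L_2=d^2-3d+3$. So $L_2$ has the multiplicities stated in (2), and (1) follows from (2.1).

For a ternary form $F$ defining a curve $Z$,
$$\sum_{x\in\mathbb F_q^3}\psi(F(x))=q\big(\#Z(\mathbb F_q)-q-1\big)+\sum_{\chi^d=1,\ \chi\ne1}G(\chi^{-1})\sum_{x\in\mathbb P^2(\mathbb F_q)}\chi(F(x)).$$
A generic plane curve is ordinary [Il2]. The Gauss sum $G(\chi^{-1})$ has order $\frac1r\sum_s\alpha_s$ by Stickelberger's theorem. This gives (2). ∎

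*Proof of Theorem 1.6.* By (2.1), Theorem 1.3 and induction on $m$, the polynomial $L_m$ has $\binom{w_+-1}{m}$ slopes $\lambda<1$, and over these
$$\sum(1-\lambda)=\frac1r\sum_s\binom{w_s-1}{m}.$$
Summing over $\chi$ gives $\sum_{i=1}^{e-1}\binom{id/e-1}{m}=\dim H^m(X,\mathcal O_X)$.

Let $M=H^m(X,W\mathcal O_X)$, with torsion submodule $T$. By [Il1, II.2.13 and II.3.5], $M'=M/T$ is a lattice in the part of $H^m_{\rm crys}$ with slopes less than one. So $\dim M'/VM'=\dim H^m(X,\mathcal O_X)=\dim M/VM$. As $V$ is injective on $M'$, we get $T=VT$. Since $M$ is $V$-adically separated, $T=0$. ∎

## 3. Hasse polynomial

Put $k_s=p\alpha_s-\alpha_{s+1}\in\{0,\dots,p-1\}$. When $s$ is fixed we write $k,w,w'$ for $k_s,w_s,w_{s+1}$.

Let $K$ be a field of characteristic $p$. Let $P_s$ and $Q_s$ be the spaces of $m$-forms $g\,dx$ over $K$ with $\deg g\le w_s-m$ and $\deg g\le w_s+d-m$ respectively. They have bases of monomials $x^udx/x$ with all $u_i\ge1$.

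Let $C$ be the $K$-linear Cartier operator. It sends $x^udx/x$ to $x^{u/p}dx/x$ if $p\mid u$, and to zero otherwise. A superscript $(p)$ raises coefficients to the $p$-th power. Thus $C$ kills exact forms, and $C(\varphi^p\omega)=\varphi^{(p)}C(\omega)$. For a linear form $\mu$ and a polynomial $\varphi$, put
$$(\mu*\varphi)(\omega)=\mu^{(p)}\big(C(\varphi\omega)\big).$$

Let $E$ be the Artin–Hasse series. For $f=\sum a_ux^u$ write
$$\gamma(f)=\prod_uE(Ta_ux^u)=\sum_j\gamma_jT^j,\qquad\gamma_j=0\ \text{ for } j<0.$$
Define a $p$-linear map $\Phi_s:P_s^*\oplus Q_s^*\to P_{s+1}^*\oplus Q_{s+1}^*$ by
$$\Phi_s(\nu,\mu)=\big(\nu*\gamma_k+\mu*\gamma_{k+p},\ \ \nu*\gamma_{k-1}+\mu*\gamma_{k+p-1}\big).$$

**Definition 3.1.** Shift the indices so that $w_0=W$, and let $n=\binom Wm$. A set of $n$ basis elements of $P_s\oplus Q_s$ is *minimal* if it contains the basis of $P_s$ or is contained in it. The *Hasse polynomial* is
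$$H_W=\sum_{I_0,\dots,I_r}\ \prod_{s=0}^{r-1}\det\big((\Phi_s)_{I_s,I_{s+1}}\big)^{p^{r-1-s}}\in\mathbb F_p[a_u],$$
where the $I_s$ run over minimal sets.

**Theorem 3.2.** *If $W$ is simple, then $H_W\ne0$.*

The proof is in Section 7. We may assume $W\ge m$. When $w_s=W$ there is only one minimal set. So $H_W$ is a product of powers of factors, one for each stretch between successive occurrences of $W$.

Consider such a stretch, starting at $s=0$. Put $\Lambda_0=P_0^*$. Given $\Lambda_s$, let $U$ be the span of $\Phi_s(\Lambda_s)$, let $\mathrm{pr}$ be the projection to $P^*_{s+1}$, and put
$$\Lambda_{s+1}=\mathrm{pr}(U)\oplus(U\cap Q_{s+1}^*).\tag{3.1}$$
Say that the step *succeeds* if $\dim U=\dim\Lambda_s$ and $\mathrm{pr}|_U$ has maximal rank. In that case the Plücker vector of $\Lambda_{s+1}$ is obtained from that of $U$ by deleting the coordinates which are not minimal. Hence the factor is nonzero if all steps succeed for one $f$ over one field.

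Multiplying $\gamma(f)$ modulo $T^{2p}$ by $1+T^pv(x^p)$, with $\deg v\le d$, changes $\Phi_s(0,\mu)$ by an element of the span of $\Phi_s(P_s^*)$. This does not affect (3.1). Up to such factors, the definition of $E$ gives $\gamma(f+g)=\gamma(f)\gamma(g)$ and
$$\gamma_j=\frac{f^j}{j!},\qquad\gamma_{p+j}=\frac{f^jG_f}{j!}+\text{const}\cdot f^{p+j}\qquad(0\le j<p).\tag{3.2}$$
Here $G_f=(\tilde f^\sigma(x^p)-\tilde f^p)/p$, for any lift $\tilde f$ and any lift $\sigma$ of Frobenius on the coefficients.

Call $\mu\in Q_s^*$ *admissible* if it kills $fP_s$ and all $g\,\partial_if\,dx$ with $\deg g\le w_s-m+1$.

**Lemma 3.3.** *If $\mu$ is admissible, then $(\lambda_0,\lambda_1)=\Phi_s(\nu,\mu)$ satisfies*
$$\lambda_1(f\omega)=k\lambda_0(\omega),\qquad\lambda_1(g\,\partial_if\,dx)=-\lambda_0(\partial_ig\,dx).$$
*In particular, every element of $\Lambda_s\cap Q_s^*$ is admissible.*

*Proof.* For $j<2p$, logarithmic differentiation gives
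$$j\gamma_j=f\gamma_{j-1}+f^p\gamma_{j-p},\qquad\partial_i\gamma_j=(\partial_if)\gamma_{j-1}+x_i^{p-1}(\partial_if)^p\gamma_{j-p}.$$
Apply these with $j=k$ and $j=k+p$, and use $C(\partial_i(\gamma_jg)dx)=0$. The terms with $\gamma_{j-p}$ contribute nothing, because $\mu$ is admissible. ∎

## 4. Dwork's $p$-adic analytic method

Theorem 1.4 follows from Theorem 3.2 and the next theorem.

**Theorem 4.1.** *The polygon $\mathrm{NP}(f,\chi)$ lies on or above $\Pi$, continued with slope one. If $H_W(f)\ne0$, they meet at $n=\binom Wm$.*

*Proof.* Let $\pi$ have $p$-adic order $1/(p-1)$, with $E(\pi)$ a primitive $p$-th root of unity, and let $\psi$ be the resulting additive character. With $G=G(\chi^{-1})$ we have $G\chi(f(x))=\sum_{y\ne0}\chi^{-1}(y)\psi(yf(x))$.

Dwork's operator for this twisted sum is a product $\Psi=\Psi_0\cdots\Psi_{b-1}$ (see [AS1]). The rows of $\Psi_s$ are indexed by the pairs $(j,u)$ with $j\ge0$, $u\in\mathbb Z_{\ge0}^m$ and $|u|\le d(\alpha_s+j)$. Its entry in column $(j',u')$ is
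$$\pi^i\cdot[x^{pu-u'}]\gamma_i,\qquad i=k_s+pj-j',$$
evaluated at the Teichmüller lifts of the $p^{b-1-s}$-th powers of the coefficients of $f$.

A nonzero entry has $\operatorname{supp}u'\subset\operatorname{supp}u$. Let $\Psi_J$ be the diagonal block with support $J\subset\{1,\dots,m\}$. Summing Dwork's trace formula over the coordinate tori gives
$$G\cdot S(1,f,\chi)=(q-1)\sum_J(q-1)^{|J|}q^{m-|J|}\operatorname{Tr}\Psi_J,$$
and similarly over extensions. Put $\Delta_J(t)=\det(1+t\Psi_J/G)$. By the Hasse–Davenport relation, $L(t,f,\chi)^{(-1)^{m-1}}$ is $\Delta_{\{1,\dots,m\}}(t)$ times a product of factors $\Delta_J(q^it)^{\pm1}$ with $i\ge1$.

Expand the coefficient of $t^n$ in $\Delta_J$ by the Cauchy–Binet formula, over cyclic sequences $(I_s)$ of $n$-element sets. Since $\operatorname{ord}_\pi G=\sum_{s<b}k_s$, the term of $(I_s)$ is an integral product of minors, times a unit, times $p^{\,\sum_s\sum_{(j,u)\in I_s}j}$. So the $\Delta_J$ are integral, and the slopes less than one all come from $\Delta_{\{1,\dots,m\}}(t)$.

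For that block there are $\binom{w_s}{m}$ indices with $j=0$. The exponent of $p$ is therefore at least $b\,\Pi(n)$. For $n=\binom Wm$, equality holds exactly when all the $I_s$ are minimal. The sum of the corresponding products of minors reduces to a product of Frobenius conjugates of $H_W(f)$. ∎

## 5. Elementary lemmas

The first lemma combines Edmonds' theorem [Ed] with the Cauchy–Binet formula, as in Lovász [Lo], and then uses a symmetry.

**Lemma 5.1.** *Let a group act on a field $K$ and permute a finite set of indeterminates $\tau_S$ transitively. Let it act semilinearly on the space with basis $e_S$, permuting the $e_S$ in the same way up to sign. Let $\Theta$ and $J$ be invariant subspaces defined over $K(\tau^p)$. If $1\le i<p$, the projection of $\operatorname{diag}(\tau_S^i)\Theta$ modulo $J$ has maximal rank.*

*Proof.* The spaces $\Theta$ and $J^\perp$ define two invariant matroids on the index set, with rank functions $r_1$ and $r_2$. By Edmonds' theorem, the largest common independent set has size $\min_Z\big(r_1(Z)+r_2(Z^c)\big)$. By submodularity, a union of minimizing sets is minimizing. So some minimizing set is invariant, hence empty or everything.

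Thus there is a common independent set $Z_0$ of size $\min(\dim\Theta,\dim J^\perp)$. Choose subspaces of $\Theta$ and $J^\perp$ whose matroids have $Z_0$ as a basis. The determinant of their twisted pairing is $\sum_Zc_Z\prod_{S\in Z}\tau_S^i$, with $c_Z\in K(\tau^p)$ and $c_{Z_0}\ne0$. These monomials are linearly independent over $K(\tau^p)$. ∎

A *process* consists of finite-dimensional spaces and linear maps
$$\Phi_s:M_s^{(p)}\oplus X_s\to M_{s+1}\oplus Y_s\qquad(0\le s<e),$$
with $M_e=0$, together with a subspace $\Lambda_0\subset M_0$. Its *states* are $\Lambda_{s+1}=\Phi_s(\Lambda_s^{(p)}\oplus X_s)\cap M_{s+1}$. It is *regular* if each $\Phi_s$ is injective on $\Lambda_s^{(p)}\oplus X_s$ and, except in the last step, the image projects onto $Y_s$. Its *output* is the image in the last step.

Suppose that the $\Phi_s$ are polynomial in a variable $t$. Suppose also that there are subspaces $N_s\subset M_s$, with $N_0=0$, such that
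$$\Phi_s\mu\equiv\big(t^{k}(\mathsf A\mu+O(t)),\ t^{k+1}(\mathsf B\mu+O(t))\big)\pmod{t^p}\qquad(\mu\in N_s^{(p)}),\tag{5.1}$$
where $k=k_s$ and $\mathsf A\mu\in N_{s+1}$. Putting $t=0$ gives the *quotient process* on the spaces $M_s/N_s$, with states $\bar\Lambda_s$. Let $X_s'$ be the kernel of its $s$-th map on $\bar\Lambda_s^{(p)}\oplus X_s$. Let $Y_s'$ be the cokernel of the second component of that restricted map.

Assume that every step is of one of two types:

* (D) $k\ge1$ and $Y_s'=0$;
* (U) $k\le p-2$ and $X_s'=0$.

Assume also that the last step is of type (U). The *residual process* has spaces $N_s,X_s',Y_s'$, initial state $0$, and maps
$$(\mu,\xi)\mapsto\big(\mathsf A\mu+\Phi_s|_{t=0}(\xi),\ \mathsf B\mu\big).$$
This is well defined, since $\Phi_s|_{t=0}$ kills $N_s^{(p)}$ when $k\ge1$.

**Lemma 5.2.** *If the residual process is regular, so is the given process over $K(t)$. The limit of its output at $t=0$ is the inverse image of the residual output.*

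*Proof.* We show by induction that the limit $\Lambda_s^0$ of $\Lambda_s$ has image $\bar\Lambda_s$ modulo $N_s$, and meets $N_s$ in the residual state $\Lambda_s'$.

Because of the Frobenius twist, every basis of $\Lambda_s^{0\,(p)}\oplus X_s$ lifts to a basis of $\Lambda_s^{(p)}\oplus X_s$ congruent to it modulo $t^p$. Take a basis of $\Lambda_s'^{(p)}$, whose members we call *small*, and complete it by *large* vectors. Lift, apply $\Phi_s$, and divide the images of the small vectors by $t^k$.

In type (D), the resulting vectors are independent at $t=0$ because the residual map is injective, and they project onto $Y_s$. So intersecting with $M_{s+1}$ commutes with the limit, and the claim follows.

In type (U), let $Y^0\subset Y_s$ be the image at $t=0$, and choose a complement $Y_s'$. Choose the large vectors so that, at $t=0$, some map to a basis of $Y^0$ and the rest have zero component in $Y_s$. Subtract $O(t)$ multiples of the former from all the other vectors, so as to clear their components in $Y^0$. The components in $Y_s'$ are then divisible by $t$. For a small vector $\mu$ the component is $t\,\mathsf B\mu+O(t^2)$, since $p-k\ge2$.

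After division by $t$, the small vectors alone map onto $Y_s'$ at $t=0$. This proves surjectivity. It also shows that the limit of the kernel meets the span of the small vectors in $\ker\mathsf B$, and projects onto the span of the remaining large vectors. These large vectors inject into $M_{s+1}/N_{s+1}$, because $X'_s=0$, and $\mathsf A$ is injective on $\ker\mathsf B$. The claim follows.

In the last step, divide the images of the small vectors by $t^{k+1}$ instead. At $t=0$ the large vectors give a basis of $Y^0$, and the small ones give a basis of the residual output modulo $Y^0$. ∎

## 6. Products of linear forms

Let $h(z)=\prod_\rho(z-\rho)$, where the $d$ roots $\rho$ are indeterminates. Let $K_1$ be the perfect closure of $\mathbb F_p(\rho)$. The symmetric group $\mathfrak S_d$ acts on it.

Write $A_s,B_s$ for the spaces $P_s,Q_s$ in one variable. They consist of the forms $g\,dz$ with $\deg g<w_s$ and $\deg g<w_s+d$. Let $R\subset B_s^*$ be the span of the evaluations $e_\rho$, and let $R_s\subset R$ be the admissible part for $h$. Composition with multiplication by $h$ identifies $B_s^*/R$ with $A_s^*$. Note that
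$$e_\rho*h^{p-1}=h'(\rho)^{p-1}e_\rho.\tag{6.1}$$

The next lemma is a form of Theorem 1.2 with flags.

**Lemma 6.1.** *For $m=1$ and $f=h$, every step of (3.1) succeeds, starting from any subspace of $A_0^*$ defined over $\mathbb F_p$.*

*Proof.* We first show that $\Phi_s$ is injective on $A_s^*\oplus R_s$. Represent a linear form on polynomials of degree $<n$ by a series in $z^{-1}$ modulo $z^{-n-1}$, paired through the coefficient of $z^{-1}$. Then $\nu*\varphi$ is represented by $\nu^p\varphi$. An element of $R_s$ is $\mu=a/h$ with $\deg a<d$ and $\mu h'=c+O(z^{-w-2})$ for some polynomial $c$.

If $k=0$, injectivity follows from (6.1) and $w'\ge pw$. Let $k\ge1$ and $\Phi_s(\nu,\mu)=0$. By (3.2) there is a polynomial $v$ with
$$v/h^{k-1}=\nu^p+\mu^pG_h+O(z^{-w'-kd-1}).$$
Since $G_h'=z^{p-1}h'^p-h^{p-1}h'$, differentiation gives
$$(v/h^{k-1})'-z^{p-1}c^p+a^ph'/h=O(z^{-w'-kd-2})+O(z^{-pw-p-1}).$$
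The left side times $h^k$ is a polynomial, and $kd<p(w+1)$. So the left side is zero. Its residues are the $a(\rho)^p$, whence $\mu=0$. Then $v/h^{k-1}$ has zero derivative and poles of order less than $p$, so it is a polynomial. As $w'+kd\ge pw$, we get $\nu=0$.

Next suppose that $\mathrm{pr}|_U$ does not have maximal rank, and work over $\mathbb F_p(\rho)$. There are a nonzero $(0,\lambda)\in U$ and a nonzero $\omega\in A_{s+1}$ killed by $\mathrm{pr}(U)$. For $D=\partial/\partial\rho$ and $j<2p$ we have
$$D\gamma_j=(Dh)\gamma_{j-1}+v_1(z^p)\gamma_{j-p},\qquad\deg v_1\le d.$$
Also $D$ kills $p$-th powers. Hence each $(\lambda_0,\lambda_1)\in\Phi_s(\Lambda_s)$ satisfies $D\lambda_0\equiv\lambda_1(Dh\,\cdot)$ modulo $\mathrm{pr}(U)$. By the Leibniz rule this holds on all of $U$. So $\lambda(Dh\cdot\omega)=0$.

By Lemma 3.3, $\lambda=\sum\lambda_\rho e_\rho\in R_{s+1}$. We have just shown that $\lambda_\rho\,\omega(\rho)=0$ for all $\rho$. But admissibility forces at least $w'+2$ of the $\lambda_\rho$ to be nonzero, and $\omega$ has fewer than $w'$ zeros. This is a contradiction. ∎

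Fix a complete flag of $A_0^*$ over $\mathbb F_p$. By the lemma it evolves into an $\mathfrak S_d$-invariant flag at each time $s$. Its member of dimension $x\le W$ is a subspace $E_x\subset A_s^*$ if $x\le w_s$. It has the form $A_s^*\oplus E_x'$, with $E_x'\subset R_s$, if $x\ge w_s$.

Let $U_x$ be the image of this member under $\Phi_s$. It lies in the space $V$ of pairs $(\lambda_0,\lambda_1)$ with $\lambda_1(h\,\cdot)=k\lambda_0$. There is an exact sequence $0\to R\to V\to A_{s+1}^*\to0$. If $k\ge1$, we identify $V$ with $B_{s+1}^*$. If $k=0$, then $V=A_{s+1}^*\oplus R$.

Now let $x_1,\dots,x_m$ be the elementary symmetric functions of $z_1,\dots,z_m$. Pullback of forms commutes with $C$ and gives
$$P_s=\textstyle\bigwedge^mA_s,\qquad Q_s=\bigwedge^mB_s.$$
Put
$$F=\prod_ih(z_i)=\prod_\rho\ell_\rho,\qquad\ell_\rho=\prod_i(z_i-\rho).$$
Each $\ell_\rho$ is affine linear in $x$.

Let $D^c=\bigwedge^cR\wedge\bigwedge^{m-c}B_s^*\subset Q_s^*$. It is the annihilator of the forms which vanish on all intersections of $c$ of the hyperplanes $\ell_\rho=0$. We have
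$$D^c/D^{c+1}=\textstyle\bigwedge^cR\otimes\bigwedge^{m-c}A_s^*.$$
We call $c$ the *depth*, and the class in this quotient the *symbol*. For a set $S$ of $c$ roots, put $e_S=\bigwedge_{\rho\in S}e_\rho$.

**Lemma 6.2.** *Let $f=F$. Let $\xi$ be either $\nu_1\wedge\dots\wedge\nu_m\in P_s^*$, or an admissible element of $Q_s^*$ with symbol $\sum\nu_1\otimes\nu_2\wedge\dots\wedge\nu_m$, where $\nu_1\in R_s$. Put $\zeta=\sum\Phi_s\nu_1\wedge\dots\wedge\Phi_s\nu_m\in\bigwedge^mV$. Up to nonzero constants depending only on $k$, the following hold.*

1. *The first component of $\Phi_s\xi$ is the image of $\zeta$ in $\bigwedge^mA_{s+1}^*$.*
2. *If $k\ge1$, the second component is $\zeta$.*
3. *If $k=0$, the second component lies in $D^1$, and its symbol is the component of $\zeta$ in $R\otimes\bigwedge^{m-1}A^*_{s+1}$.*

*Proof.* For $\xi\in P_s^*$ this is clear from (3.2). For the second case, let
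$$G'=\sum_iG_h(z_i)\prod_{j\ne i}h(z_j)^p.$$
This is the analogue of $G_F$ for the lift $z\mapsto z^p$. That lift sends $x_i$ to $x_i^p+p\delta_i$ with $\deg\delta_i\le p$. So $G'-G_F=\sum\delta_i(\partial_iF)^p$. Since $\xi$ is admissible, we may replace $\gamma_{p+j}$ by $F^jG'/j!$.

Now $C(F^jG'\,\omega_1\wedge\dots\wedge\omega_m)$ is the sum over $i$ of the wedge products whose $i$-th factor is $C(h^jG_h\omega_i)$ and whose other factors are $h^{(p)}C(h^j\omega_l)$. The value of $\xi^{(p)}$ on this sum depends only on the symbol. Expanding a determinant along one row gives (1) and (2).

For (3), the second component is $-\xi*F^{p-1}$. Evaluate it on $\omega_1\wedge h\omega_2\wedge\dots\wedge h\omega_m$. ∎

For each set $S$ of $c$ roots, $2\le c\le m$, take an indeterminate $\tau_S$. Put $K_c=K_{c-1}(\tau_S:|S|=c)$. Let $L_\rho(z)$ be the Lagrange polynomials of the roots, and put
$$g_c=\sum_{|S|=c}\tau_S\sum_{\iota:S\hookrightarrow\{1,\dots,m\}}\ \prod_{\rho\in S}L_\rho(z_{\iota\rho})\prod_{i\notin\iota S}h(z_i).$$
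This is a polynomial of degree at most $d$ in $x$. It vanishes on all intersections of $c+1$ hyperplanes. When $\{z_1,\dots,z_c\}=S$, it equals $\tau_S\prod_{i>c}h(z_i)$.

**Lemma 6.3.** (1) *Let $f=F+tg$ and $\mu\in D^2$. Modulo $t^p$, and up to nonzero constants, the components of $\Phi_s\mu$ in $Q_{s+1}^*$ and $P_{s+1}^*$ are*
$$t^k\big(\mu*F^{p-1}g^k+O(t)\big)\quad\text{and}\quad t^{k+1}\big(\mu*F^{p-1}g^{k+1}+O(t)\big).$$

(2) *If $\mu\in D^c$, then $\mu*F^{p-1}g^i$ depends only on the restriction of $g$ to the intersections of $c$ hyperplanes. It kills the forms vanishing on them.*

(3) *Let $\mu\in D^c$ have symbol $e_S\otimes\nu_1\wedge\dots\wedge\nu_{m-c}$, and put $\kappa_S=\prod_{\rho\in S}h'(\rho)^{p-1}$. For $i\ge1$,*
$$\mu*F^{p-1}g_c^i=\tau_S^i\kappa_S\,e_S\wedge(\nu_1*h^{i-1})\wedge\dots\wedge(\nu_{m-c}*h^{i-1}).$$
*For every $k\geq 0$, the symbol of $\mu*F^{p-1}g_c^k$ is $\tau_S^k\kappa_S\,e_S\otimes\bigwedge_l(\nu_l*h^k)$.*

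*Proof.* We have $G_F=\sum_\rho(F/\ell_\rho)^pG_{\ell_\rho}$, and $D^2$ kills the ideal of the $F/\ell_\rho$. So the terms $\gamma_j(F)$ with $j\ge p$ contribute nothing in $\gamma(F)\gamma(tg)$. This gives (1).

The ideal of an intersection is generated by some of the $\ell_\rho$, and $\ell_\rho^p$ divides $F^{p-1}\ell_\rho$. So $\omega\mapsto C(F^{p-1}\omega)$ maps this ideal into its twist. This gives (2).

For (3), apply (6.1) in the $c$ variables which are evaluated at $S$. In each other variable the multiplier is $h^{p-1+i}$, and the factor $h^p$ passes through $C$. For the symbol, test on forms divisible by $h$ in those other variables. ∎

## 7. Generic polygon

In this section we prove Theorem 3.2, and with it Theorem 1.4.

Fix a stretch between successive occurrences of $W$. If it contains no index with $w_s<W$, take $f=F$. By Lemmas 6.1 and 6.2, all steps succeed, with $\Lambda_s=\bigwedge^mE_W$.

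Otherwise the indices with $w_s<W$ form one interval, which we call the *valley*. Let $e$ be the first index after it. Take
$$f=F+t_2g^{(2)},\qquad g^{(c)}=g_c+t_{c+1}g^{(c+1)},\qquad g^{(m+1)}=0,$$
with new indeterminates $t_c$.

Up to time $e$, the recursion (3.1) is a process $\mathcal P_1$ with the following spaces.

* $M_s=P_s^*$ before the valley, and $M_s=Q_s^*$ in the valley.
* $X_s=P_s^{*(p)}$ for $s$ in the valley.
* $Y_s=P_{s+1}^*$ if $s+1$ is in the valley or equals $e$.

All other spaces are zero.

For $c=1,\dots,m$, let $\mathcal P_{c+1}$ be the residual process of $\mathcal P_c$ with respect to $t_{c+1}$, where $N_s=D^{c+1}$ in the valley and $N_s=0$ elsewhere. Condition (5.1) holds by Lemma 6.3. Up to irrelevant constants, the maps of $\mathcal P_c$ on $D^c$ are, for $c\ge2$,
$$\mu\mapsto\big(\mu*F^{p-1}(g^{(c)})^k,\ \mu*F^{p-1}(g^{(c)})^{k+1}\big).$$

A step with $\alpha_{s+1}<\alpha_s$ is *descending*. It has $k\ge1$ and $w'\le w$. A step with $\alpha_{s+1}>\alpha_s$ is *ascending*. It has $k\le p-2$ and $w'\ge w$.

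We shall show that these steps are of types (D) and (U) at every depth. We shall also show that all spaces of $\mathcal P_{m+1}$ vanish, except possibly the last $Y$. Steps which end before the valley have $X'=Y'=0$ and need no discussion.

Let $\bar\Lambda_c$ be the state of the quotient process of $\mathcal P_c$ at time $s$. The assertions just made are proved by induction on $s$, together with the following one.

**Proposition 7.1.** *For $s$ in the valley there are integers*
$$\beta_l\le\dots\le\beta_0=w_s=\theta_0\le\dots\le\theta_l=W$$
*and $\mathfrak S_d$-invariant chains $0=\Theta_{c,0}\subset\dots\subset\Theta_{c,l}\subset\bigwedge^cR$, defined over $K_c$, such that $\Theta_{1,i}=E'_{\theta_i}$ and*
$$\bar\Lambda_c=\sum_i\Theta_{c,i}\otimes\textstyle\bigwedge^{m-c}E_{\beta_i},\qquad\displaystyle\dim\frac{\Theta_{c,i}}{\Theta_{c,i-1}}=\binom{\theta_i-\beta_i}{c}-\binom{\theta_{i-1}-\beta_i}{c}.$$

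Just before the valley we use the same notation with $l=0$ and $\beta_0=\theta_0=W$.

**The inputs of one step.** Choose a basis $\varepsilon_1,\dots,\varepsilon_W$ adapted to the flag $(U_x)$, with $\varepsilon_x\in R$ for $x>w'$. Let $\Omega_{1,i}$ be the span of the $\varepsilon_x$ with $\theta_0<x\le\theta_i$. For $c\ge2$ put
$$\Omega_{c,i}=\operatorname{diag}(\tau_S^j\kappa_S)\,\Theta_{c,i}^{(p)},$$
where the twist is taken in the basis $e_S$. Here $j=k$ in a descending step and $j=k+1$ in an ascending step. In both cases $1\le j<p$.

By Lemmas 6.1–6.3, the states of all the quotient processes, together with $X_s$, are identified with the sum of
$$I_0=\textstyle\bigwedge^mU_{\beta_0}\qquad\text{and}\qquad I_c=\sum_i\Omega_{c,i}\otimes\bigwedge^{m-c}U_{\beta_i}\quad(1\le c\le m).$$
Here $I_0\oplus I_1$ belongs to $\mathcal P_1$. In a descending step the map to $Q_{s+1}^*$ is exterior multiplication in $\bigwedge V$. In an ascending step the map to $P_{s+1}^*$ is exterior multiplication in $\bigwedge A_{s+1}^*$.

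Let $C_i$ be the span of the $\varepsilon_x$ with $\beta_i<x\le\beta_{i-1}$. Let $\Omega_{c,i}^\circ$ be a complement of $\Omega_{c,i-1}$ in $\Omega_{c,i}$. Let $\Gamma_0$ be the ground field, and put
$$\Gamma_i=\big(\Gamma_{i-1}\otimes\textstyle\bigwedge C_i\big)\oplus\bigoplus_c\Omega_{c,i}^\circ.$$
This space is graded by exterior degree and by depth. The inputs with index at most $i$ form the part of degree $m$ in $\Gamma_i\otimes\bigwedge U_{\beta_i}$.

For $1\le c\le m$, the part of degree $c$ is
$$\Gamma_i^c=\Omega_{c,i}\oplus\Gamma_i^{c,-},\qquad\dim\Gamma_i^c=\binom{\theta_i-\beta_i}{c},$$
where $\Gamma_i^{c,-}$ is the part of depth less than $c$. The dimension follows by induction from Vandermonde's identity.

We now define a space $\mathcal E$, subspaces $\mathcal E_x$ and an integer $\delta$, with $\dim\mathcal E/\mathcal E_x=\delta-x$.

* In a descending step, $\mathcal E=R$, $\mathcal E_x=U_x\cap R$ for $x\ge w'$, and $\delta=d+w'$.
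* In an ascending step other than the last, $\mathcal E=A_{s+1}^*$, $\mathcal E_x$ is the image of $U_x$ for $x\le w'$, and $\delta=w'$.
* In the last step, $\mathcal E$ is the quotient of $A_e^*$ by the kernel of the composite of the remaining maps $\nu\mapsto\nu*h^{k_s}$ of the stretch. Again $\mathcal E_x$ is the image of $U_x$, and $\delta=W$.

The dimensions are given by Lemma 6.1. In each case there is an equivariant surjection $R\to\mathcal E$.

**Lemma 7.2.** *Suppose that $\theta_{i-1}\le\delta$ and that $\mathcal E_{\beta_i}$ is defined. Then $\Gamma_i^{c,-}\to\bigwedge^c(\mathcal E/\mathcal E_{\beta_i})$ is injective, and $\Gamma_i^c\to\bigwedge^c(\mathcal E/\mathcal E_{\beta_i})$ has maximal rank.*

*Proof.* By induction, $\Gamma_{i-1}$ injects into $\bigwedge(\mathcal E/\mathcal E_{\beta_{i-1}})$ in degrees at most $m$. Filtering by the degree in $C_i$, we see that $\Gamma_{i-1}\otimes\bigwedge C_i$ injects into $\bigwedge(\mathcal E/\mathcal E_{\beta_i})$ in those degrees. This proves the first assertion.

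The second is clear for $c=1$. For $c\ge2$, the image of $\Gamma_i^{c,-}$ is the image of the part of degree $c$ in
$$\textstyle\bigwedge\mathcal E_{\beta_0}+\sum_{j<i}\Big(\mathcal E_{\theta_j}+\sum_{2\le a<c}\Omega_{a,j}\Big)\wedge\bigwedge\mathcal E_{\beta_j}.$$
It is invariant and defined over $K_{c-1}$. So is its inverse image $J$ in $\bigwedge^cR$. Since $\mathfrak S_d$ is transitive on sets of $c$ roots, Lemma 5.1 shows that $\Omega_{c,i}$ has maximal rank modulo $J$. ∎

**Descending steps.** The space $I_0$ already maps onto $P_{s+1}^*$, so the step is of type (D) at every depth. Let $\Sigma:\bigoplus I_c\to Q_{s+1}^*$ be the total map.

By induction on $c$, the space $X'$ left after depth $c$ consists of the $\xi\in I_0\oplus\dots\oplus I_c$ with $\Sigma\xi\in D^{c+1}$. The new $\bar\Lambda_c$ consists of the symbols of $D^c\cap\operatorname{im}\Sigma$. So we must show that $\Sigma$ is injective and compute its image.

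Let $i_0$ be the last index with $\beta_{i_0}\ge w'$. Since $\delta\ge W$, Lemma 7.2 shows that $\Gamma_{i_0}\otimes\bigwedge\mathcal E_{\beta_{i_0}}$ injects into $\bigwedge R$ in degrees at most $m$. Its image in degree $c$ has dimension $\binom{\theta_{i_0}-w'}{c}$. It has the form $\Omega_{c,i_0}\oplus Z_c$, where $Z_c$ comes from depths less than $c$.

For $c\ge2$, the space $Z_c$ is invariant and defined over $K_{c-1}$. Moreover
$$\dim Z_c+\dim\Omega_{c,l}=\binom{\theta_{i_0}-w'}{c}+\sum_{i>i_0}\dim\Omega^\circ_{c,i}\le\binom Wc\le\binom dc.$$
Hence $Z_c\cap\Omega_{c,l}=0$ by Lemma 5.1. For $c=1$ this is clear.

Since $V=R\oplus U_{w'}$, it follows that $\Sigma$ is injective. The proposition holds at time $s+1$ with the chains $Z_c+\Omega_{c,i}$, $i\ge i_0$. The corresponding pairs $(\beta,\theta)$ are $(w',\theta_{i_0})$, followed by the $(\beta_i,\theta_i)$ with $i>i_0$.

**Ascending steps.** Let $\Sigma:\bigoplus I_c\to\bigwedge^m\mathcal E$ be the total map. Let $i_0$ be the first index with $\theta_{i_0}\ge\delta$, and put $\beta=\beta_{i_0}$.

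By Lemma 7.2, $\Omega_{c,i_0}$ maps onto the cokernel of $\Gamma_{i_0}^{c,-}$ in $\bigwedge^c(\mathcal E/\mathcal E_\beta)$. If $i_0=0$, that cokernel is zero. Choose $\Omega_c^\flat\subset\Omega_{c,i_0}$ mapping isomorphically onto it. For $i\ge i_0$, let $\Omega_{c,i}^0$ be the kernel of the map from $\Omega_{c,i}$ to this cokernel. Then
$$\bigoplus_cI_c=I^\flat\oplus\bigoplus_{c\ge1}I_c^0,$$
where
$$I^\flat=\textstyle\bigwedge^mU_\beta\oplus\bigoplus_{c\ge1}\big(\Gamma_{i_0}^{c,-}\oplus\Omega_c^\flat\big)\otimes\bigwedge^{m-c}U_\beta,\qquad I_c^0=\sum_{i\ge i_0}\Omega_{c,i}^0\otimes\bigwedge^{m-c}U_{\beta_i}.$$

Filter $\bigwedge^m\mathcal E$ by $\mathrm{Fil}_c=\bigwedge^c\mathcal E\wedge\bigwedge^{m-c}\mathcal E_\beta$. The $c$-th summand of $I^\flat$ maps isomorphically onto $\mathrm{Fil}_c/\mathrm{Fil}_{c-1}$. So $\Sigma$ is bijective on $I^\flat$.

Next, $\Sigma(I_c^0)$ lies in $\mathrm{Fil}_{c-1}+\Sigma\big(\Gamma_{i_0}^{c,-}\otimes\bigwedge^{m-c}U_\beta\big)$. This is contained in the image of the part of $I^\flat$ of depth less than $c$. Therefore $I_c^0$ is exactly the kernel of $I_c$ modulo $\Sigma(I_0\oplus\dots\oplus I_{c-1})$.

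Suppose that the step is not the last. The space $Y'$ left after depth $c$ is $P_{s+1}^*/\Sigma(I_0\oplus\dots\oplus I_c)$, which is zero for $c=m$. The new state $\bar\Lambda_c$ consists of the symbols produced by $I_c^0$.

By Lemmas 6.2 and 6.3(3), the symbol map is injective on $I_c^0$. So the step is of type (U) at every depth. The new chains are $\Omega_{1,i}^0=U_{\theta_i}\cap R$ and, for $c\ge2$, the spaces $\operatorname{diag}(\tau_S^{-1})\Omega_{c,i}^0$, with $i\ge i_0$. The pairs $(\beta_i,\theta_i)$ with $i\ge i_0$ are kept. Since
$$\dim\Omega_{c,i_0}^0=\binom{\theta_{i_0}-\beta}{c}-\binom{w'-\beta}{c},$$
the proposition holds at time $s+1$. This completes its proof.

In the last step $\delta=W=\theta_l$, so all the $I_c^0$ vanish. Thus $\Sigma$ is an isomorphism onto $\bigwedge^m\mathcal E$. In particular the total map to $P_e^*$ is injective, and the step is of type (U) at every depth.

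*Proof of Theorem 3.2.* The process $\mathcal P_{m+1}$ is trivially regular. Applying Lemma 5.2 $m$ times shows that $\mathcal P_1$ is regular. So all steps of (3.1) succeed up to time $e$.

The same lemma identifies the limit of $\Lambda_e$, as $t_2,t_3,\dots$ tend to zero in turn. It is the image in $P_e^*$ of the total map of the last step, and so it maps isomorphically onto $\bigwedge^m\mathcal E$.

The remaining steps of the stretch are given by $\nu\mapsto\nu*f^k/k!$. At $t_2=0$ they are, up to constants, the $m$-th exterior powers of the one-variable maps. By the definition of $\mathcal E$, their composite is injective on the limit of $\Lambda_e$. Hence it is injective on $\Lambda_e$, and these steps succeed too.

Every factor of $H_W$ is therefore nonzero. ∎
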